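# The Clifford hierarchy and torsion points of tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Clifford hierarchy on $n$ qubits is an increasing sequence of finite subsets of $PU(2^n)$. We show that the union of all its levels consists of finitely many translates of abelian groups, and that these translates can be computed. Each group is the $2$-power torsion of a torus which is diagonal in a stabilizer basis. It follows that the size of level $k$ is eventually a polynomial in $2^k$ of degree $2^n-1$. It also follows that the generalized semi-Clifford conjecture, although false, holds for all but a fraction $O(2^{-k})$ of that level. The results extend to qudits of regular prime dimension. In every prime dimension, membership in the hierarchy is decidable.

## Introduction

The Clifford hierarchy $\mathcal C_1\subset\mathcal C_2\subset\cdots$ was introduced by Gottesman and Chuang [GC] to describe the quantum gates which can be performed fault-tolerantly by teleportation. Its first two levels are the Pauli group and the Clifford group. The higher levels are not groups, and it is a long-standing problem to say which gates they contain (cf. [dSL1], Question 1).

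The diagonal gates were determined by Cui, Gottesman and Krishna [CGK]. The gates on one qudit were determined and counted by de Silva and Lautsch [dSL1]. Zeng, Chen and Chuang [ZCC] conjectured that every gate of the hierarchy is *generalized semi-Clifford*, that is, a monomial matrix up to Clifford gates on both sides. A normal form for such gates is given in [An]. For $n$ qubits the conjecture holds at levels $k\le4$ ([BS], [MSD], [WZ]) and for $n\le3$ [WZ]. For $n=4$, Wang and Zhang [WZ] prove it for gates defined over $\mathbf Q(i)$ and reduce the general case to a single level. It is false for $n,k\ge5$ [dSL2], so the expected description of the whole hierarchy is not available.

In this paper we give a description which holds for every $n$ and for all levels at once. We consider $n$ qudits of prime dimension $p$, where $p=2$ or $p$ is an odd regular prime, and we put $d=p^n$. Our main result (5.3) is that, up to phases,
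$$
\bigcup_k\mathcal C_k\;=\;U_1S_1[p^\infty]\,\cup\cdots\cup\,U_hS_h[p^\infty].
$$
Here the $U_i$ are finitely many gates, $S_i$ is a subtorus of a Clifford conjugate of the diagonal torus, and $S_i[p^\infty]$ is its group of points of $p$-power order. An algorithm which finds such pairs $(U_i,S_i)$ is given in 5.4. We do not list them explicitly, and we have no useful bound for $h$.

As applications, we show in section 6 that $|\mathcal C_k|$ is given by an exact polynomial formula for large $k$, and that almost all gates of high level are generalized semi-Clifford. We also show that the field of definition of a gate determines its level up to a bounded error. A separate, elementary argument shows that membership in the hierarchy is decidable (2.3). That argument works for every prime, whereas our other results leave the irregular primes $37,59,67,\ldots$ open.

The proof starts from a bound on the denominators of a gate which is independent of its level. We deduce that the gates lie in finitely many trigonometric families. This step follows the method of Dvornicich and Zannier [DZ], who combine Loxton's theorem [Lo] with the torsion points theorem (see also [JXZ]). We then prove that each family is a coset of a torus.

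Appendix A contains the only argument which uses the regularity of $p$. Appendix B contains a rescaling argument, modelled on Poincaré's linearization at a repelling fixed point.

## 1. The Clifford hierarchy

**1.1.** This section fixes the notation and recalls the standard facts. Let $p$ be a prime, $d=p^n$ and $\omega=e^{2\pi i/p}$. A *gate* is an element of $G:=PU(d)$, whose Lie algebra is $\mathfrak g:=\mathfrak{su}(d)$. We write $\mu_N$ for the group of $N$-th roots of unity and $\|M\|^2=\operatorname{tr}(MM^*)$. All implied constants may depend on $p$ and $n$.

**1.2. The Pauli group.** Let $V=\mathbf F_p^n\times\mathbf F_p^n$. For $a=(x,z)\in V$ put
$$
W_a|y\rangle:=\omega^{z\cdot y}|y+x\rangle,\qquad \alpha_a(M):=W_aMW_a^{-1}.
$$
The $W_a$ are an orthogonal basis of the matrix algebra, and their classes form a subgroup $\mathcal P\cong V$ of $G$. One has
$$
\alpha_a(W_b)=\omega^{\langle a,b\rangle}W_b,
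$$
where $\langle\ ,\ \rangle$ is the standard symplectic form on $V$. The common eigenvectors of the $\alpha_a$ are therefore the multiples of the $W_b$. Hence the gates fixed by all $\alpha_a$ are exactly those in $\mathcal P$.

The *support* of a matrix $\sum h_bW_b$ is the set of $b$ with $h_b\ne0$.

**1.3. The levels $\mathcal C_k$ and the maps $\partial_a$.** One defines $\mathcal C_0=\{1\}$, $\mathcal C_1=\mathcal P$ and, for $k\ge1$,
$$
\mathcal C_{k+1}:=\{U\in G:\ UW_aU^{-1}\in\mathcal C_k\ \ \forall a\in V\},\qquad \mathcal C:=\bigcup_k\mathcal C_k .
$$
These sets increase with $k$. For $k\ge1$ they are stable under multiplication by $\mathcal P$ and under conjugation by the Clifford group $\mathcal C_2$. The *level* of $U\in\mathcal C$ is the least $k$ with $U\in\mathcal C_k$.

Put $\partial_aU:=U\alpha_a(U)^{-1}$. For a word $w=a_1\ldots a_l$ in the elements of $V$, put $\partial_w:=\partial_{a_1}\cdots\partial_{a_l}$. Then (cf. [dSL2], section 2)
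$$
U\in\mathcal C_{k+l}\iff\partial_wU\in\mathcal C_k\ \text{ for all words $w$ of length $l$.}\tag{1}
$$
The definition of $\partial_a$ gives
$$
\partial_{a+b}U=\partial_aU\cdot\alpha_a(\partial_bU),\tag{2}
$$
$$
\partial_a(UD)=\partial_aU\cdot\alpha_a(U)\,(\partial_aD)\,\alpha_a(U)^{-1}.\tag{3}
$$
By (3) and 1.2,
$$
\partial_aU=\partial_aU'\ \ \forall a\iff U^{-1}U'\in\mathcal P.\tag{4}
$$
In particular each $\mathcal C_k$ is finite.

**1.4. The tori $T_L$.** For a Lagrangian subspace $L\subset V$, let $\mathcal A_L$ be the span of the $W_a$ with $a\in L$. This algebra is Clifford conjugate to the algebra of diagonal matrices, and its minimal idempotents have entries in $\mathbf Q(\mu_{p^2})$. Its unitary elements define a maximal torus $T_L\subset G$ of dimension $d-1$, with Lie algebra $\mathfrak t_L=\mathfrak g\cap\mathcal A_L$.

An element of $\mathfrak g$ lies in some $\mathfrak t_L$ iff the elements of its support are pairwise orthogonal. A gate $U$ is generalized semi-Clifford iff $U\mathcal A_LU^{-1}=\mathcal A_{L'}$ for some $L,L'$.

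**1.5. The diagonal gates.** By [CGK] (see also [TZ]), the diagonal gates in $\mathcal C_k$ are the
$$
|y\rangle\longmapsto\exp\Big(2\pi i\sum_\nu c_\nu y^\nu\Big)|y\rangle,\qquad c_\nu\in p^{-e_\nu}\mathbf Z/\mathbf Z,\qquad e_\nu=\max\Big(0,\,1+\Big\lfloor\frac{k-|\nu|}{p-1}\Big\rfloor\Big).
$$
Here $y,\nu\in\{0,\ldots,p-1\}^n$, $\nu\neq0$ and $|\nu|=\sum\nu_j$. The Vandermonde determinant of $0,\ldots,p-1$ is prime to $p$, so every diagonal gate of $p$-power order has a unique such expression with $c_\nu\in\mathbf Z[1/p]/\mathbf Z$. Thus $T_L\cap\mathcal C_k$ is a group, $T_L\cap\mathcal C=T_L[p^\infty]$, and
$$
t\in\mathcal C_{k+p-1}\iff t^p\in\mathcal C_k\qquad\big(t\in T_L,\ k\ge n(p-1)\big).\tag{5}
$$

**1.6. The representation $R$.** Let $R(U)$ be the matrix of the map $M\mapsto UMU^{-1}$ in the basis of matrix units $e_{xy}$. Its entries are the products $U_{x'x}\overline{U_{y'y}}$ of entries of a unitary representative, and $\|R(U)\|=d$. The map $R$ is a real analytic embedding of $G$, and its image is the set of unital $*$-endomorphisms of the matrix algebra. We will use the expansion
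$$
Ue_{xy}U^{-1}=\frac1d\sum_a c_a\,UW_aU^{-1},\qquad c_a=\operatorname{tr}(W_a^{-1}e_{xy})\in\mu_p\cup\{0\}.\tag{6}
$$

## 2. Gates over number fields

**2.1.** In this section we study the entries of the gates in $\mathcal C$. A gate is *defined over* a field $E\subset\mathbf C$ if it is proportional to a matrix in $GL_d(E)$. We write $\mathcal C(E)$ for the set of such gates in $\mathcal C$. In 2.2 and 2.3 the prime $p$ is arbitrary.

**2.2. Reduction modulo a prime.** *Let $E$ be a number field containing $\omega$. Let $\mathcal O_{\mathfrak l}$ be its local ring at a prime $\mathfrak l\nmid p$, with residue field $\mathbf F_q$. Then $\mathcal C(E)\subset PGL_d(\mathcal O_{\mathfrak l})$, and the reduction map $\mathcal C(E)\to PGL_d(\mathbf F_q)$ is injective.*

We prove both assertions for $\mathcal C(E)\cap\mathcal C_k$ by induction on $k$. They are clear for $k=1$, since $\omega\not\equiv1$ mod $\mathfrak l$.

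Let $M\in GL_d(E)$ represent a gate of $\mathcal C_{k+1}$, scaled so that it is integral and has a unit entry. By induction, $MW_aM^{-1}$ is a scalar multiple of a matrix in $GL_d(\mathcal O_{\mathfrak l})$. Its determinant is $\pm1$, so the scalar is a unit. By (6), the product of any entry of $M$ and any entry of $M^{-1}$ is integral. Hence $M^{-1}$ is integral.

Now let $U,U'\in\mathcal C(E)\cap\mathcal C_{k+1}$ have the same reduction. Then so do $\partial_aU$ and $\partial_aU'$, which are therefore equal. By (4), $U^{-1}U'$ is an element of $\mathcal P$ with trivial reduction, so $U=U'$. ∎

**2.3. The membership problem.** If $U\in\mathcal C(E)$ has level $k\geq1$, then some $\partial_aU\in\mathcal C(E)$ has level $k-1$. So $\mathcal C(E)$ contains gates of all levels $0,\ldots,k$, and 2.2 gives
$$
k<|\mathcal C(E)|<q^{d^2}.
$$
By (1), *there is an algorithm which decides whether a unitary matrix with algebraic entries lies in $\mathcal C$.* Taking $p=2$ and $E=\mathbf Q(\mu_8)$, one also sees that only finitely many Clifford+$T$ gates on $n$ qubits lie in the hierarchy.

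**2.4. The cyclotomic tower.** From now on, $p=2$ or $p$ is an odd regular prime. Put $K_m=\mathbf Q(\mu_{p^m})$ and $\mathcal O_m=\mathbf Z[\mu_{p^m}]$ for $m\geq1$, and let $K$ and $\mathcal O$ be their unions. As $p$ is totally ramified, $K$ has a unique valuation with $\operatorname{val}(p)=1$. In particular $\operatorname{val}(\bar c)=\operatorname{val}(c)$. For a matrix, $\operatorname{val}$ denotes the least valuation of an entry.

Let $\tau_m:K\to K_m$ be the normalized trace. It is $K_m$-linear and fixes $K_m$. It kills every $\zeta\in\mu_{p^\infty}$ outside $\mu_{p^m}$, because the minimal polynomial of $\zeta$ over $K_m$ has the form $X^{p^j}-\zeta^{p^j}$ with $j\ge1$. Hence $\tau_m(\mathcal O)=\mathcal O_m$.

**2.5. The denominators.** *For $U\in\mathcal C_k$ with $k\ge1$, the entries of $R(U)$ lie in $\mathcal O[1/p]$ and*
$$
\operatorname{val}R(U)\ge-2n(1-2^{1-k}).\tag{7}
$$
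*In particular, $d^2R(U)$ has entries in $\mathcal O$ for every $U\in\mathcal C$.*

This is clear for $k=1$. Let $U\in\mathcal C_{k+1}$. The matrix $N_a:=UW_aU^{-1}$ is unitary, it satisfies $N_a^p=\pm1$, and its class lies in $\mathcal C_k$. By induction $R(N_a)$ has entries in $\mathcal O[1/p]$. By Appendix A, the same then holds for $N_a$ itself, and by (6) it holds for $R(U)$.

Since complex conjugation preserves the valuation, $\operatorname{val}R(N_a)=2\operatorname{val}N_a$. So (6) gives
$$
\operatorname{val}R(U)\ \ge\ -n+\tfrac12\min_a\operatorname{val}R(N_a)\ \ge\ -n-n(1-2^{1-k})\ =\ -2n(1-2^{-k}).\qquad∎
$$

For one qubit, the fact that the entries are cyclotomic was observed in [KT]. For $p=2$ and $k\geq 2$ the bound (7) is attained by the $n$-th tensor power of the Hadamard conjugate of $\operatorname{diag}(1,e^{2\pi i/2^k})$.

## 3. Families of gates

**3.1.** We now use 2.5 to cover $\mathcal C$ by finitely many trigonometric families. Let $\mathbf T^r\subset(\mathbf C^*)^r$ be the compact torus, where $r=0$ is allowed. A *family* is a map $u:\mathbf T^r\to G$ such that:

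1. $R(u(t))$ is a Laurent polynomial in $t$ whose coefficients are matrices over $K$;
2. $u(1)\in\mathcal C$, and the $t\in\mu_{p^\infty}^r$ with $u(t)\in\mathcal C$ are Zariski dense in $(\mathbf C^*)^r$.

Note that $R(u(t))^{-1}=R(u(t))^*$ is again such a Laurent polynomial. Hence, if $u$ is a family, so is $\partial_wu$ for every word $w$.

**3.2. Integral matrices of bounded norm.** *Let $B_1,\ldots,B_l$ be non-zero $d^2\times d^2$ matrices over $\mathcal O_m$ with $\sum\|B_j\|^2=d^6$. Then $l\le d^6$, and for fixed $m$ there are only finitely many such tuples.*

Each $\|B_j\|^2$ is a totally positive algebraic integer, so the mean of its conjugates is at least $1$. This gives $l\le d^6$. All conjugates of all entries have absolute value at most $d^3$, which gives the finiteness. ∎

**3.3. A finite number of families.** *There are finitely many families $u_i$ such that every gate in $\mathcal C$ is the value of some $u_i$ at a point of $p$-power order.*

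Let $U\in\mathcal C$. By 2.5 we can write
$$
d^2R(U)=\zeta_1B_1+\cdots+\zeta_lB_l,
$$
where the $B_j$ are non-zero matrices over $\mathcal O_1$ and the $\zeta_j\in\mu_{p^\infty}$ lie in distinct cosets of $\mu_p$. Applying $\tau_1$ to the squared norm gives $\sum\|B_j\|^2=d^6$. By 3.2, only finitely many tuples $(B_j)$ occur.

Fix one of them. Let $\Sigma$ be the set of $\zeta\in\mu_{p^\infty}^l$ with $d^{-2}\sum\zeta_jB_j\in R(\mathcal C)$. The torsion points theorem [La] states that the Zariski closure of a set of torsion points of $(\mathbf C^*)^l$ is a finite union of torsion translates of subtori. So each irreducible component of the closure of $\Sigma$ has the form $\zeta^0\iota((\mathbf C^*)^r)$, where $\iota$ is an embedding of algebraic tori. The points of $\Sigma$ are dense in the component, and we may take $\zeta^0\in\Sigma$. Put
$$
F(t):=d^{-2}\sum_j\zeta_j^0\,\iota_j(t)B_j .
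$$
Then $F(t)\in R(\mathcal C)$ for $t=1$ and for a Zariski dense set of $t\in\mu_{p^\infty}^r$.

The condition that $F(t)$ be a unital $*$-endomorphism is polynomial in the entries of $F(t)$ and their complex conjugates. On $\mathbf T^r$ it is thus a system of Laurent polynomial equations in $t$. These hold on a Zariski dense set, hence on all of $\mathbf T^r$. So $F=R\circ u$ for a family $u$. ∎

**3.4. The number of terms of a family.** *If $u$ is a family, then $R(u(t))=\sum_\lambda F_\lambda t^\lambda$ has at most $d^6$ non-zero terms.*

Choose $m$ such that all $F_\lambda$ have entries in $K_m$. By Zariski density there is a $t\in\mu_{p^\infty}^r$ with $u(t)\in\mathcal C$ and $t^{\lambda-\lambda'}\notin\mu_{p^m}$ for any two distinct exponents which occur. Then
$$
d^2F_\lambda=\tau_m\big(t^{-\lambda}d^2R(u(t))\big)
$$
has entries in $\mathcal O_m$, by 2.4 and 2.5. Parseval's formula on $\mathbf T^r$ gives $\sum\|d^2F_\lambda\|^2=d^6$, so 3.2 applies. ∎

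## 4. Sparse curves

**4.1.** The bound in 3.4 applies to all the families $\partial_wu$ at once, and in this section we show that this determines the shape of $u$. We call a curve $\gamma:\mathbf R\to G$ *sparse* if for every word $w$, including the empty one,
$$
R(\partial_w\gamma(s))=\sum_{j=1}^{d^6}A_je^{i\lambda_js}
$$
for some complex matrices $A_j$ and real numbers $\lambda_j$, which may depend on $w$. If $\gamma$ is sparse, then it is real analytic and every $\partial_w\gamma$ is sparse.

In Appendix B we prove:
$$
\text{a sparse curve with }\gamma(0)=1\text{ and }\gamma'(0)=0\text{ is constant.}\tag{8}
$$

**4.2. The maps $\nabla_a$.** For $b\neq0$, let $\mathfrak g_b$ be the space of elements of $\mathfrak g$ with support in the line $\mathbf F_pb$. It is abelian and stable under all $\alpha_a$, and $\mathfrak g$ is the orthogonal sum of these spaces over all lines.

The differential of $\partial_a$ at $1\in G$ is $1-\alpha_a$. Put
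$$
\nabla_a:=\partial_a\partial_{2a}\cdots\partial_{(p-1)a}.
$$
Since $\prod_{j=1}^{p-1}(1-\omega^j)=p$, the differential of $\nabla_a$ at $1$ acts on $\mathfrak g_b$ as multiplication by $p$ if $\langle a,b\rangle\ne0$, and as zero otherwise.

**4.3. Curves through the identity.** *A sparse curve with $\gamma(0)=1$ is a one-parameter subgroup of some $T_L$.*

Let $H=\gamma'(0)$, and suppose that its support contains $b,c$ with $\langle b,c\rangle\ne0$. Let $f$ be a vector outside the lines $\mathbf F_pb$ and $\mathbf F_pc$. The space $f^\perp$ is not the union of its two proper subspaces $f^\perp\cap b^\perp$ and $f^\perp\cap c^\perp$. So some $a\in f^\perp$ is orthogonal to neither $b$ nor $c$.

Apply to $\gamma$, in any order, all the $\nabla_a$ with $a$ orthogonal to neither $b$ nor $c$. By 4.2 we obtain a sparse curve $\beta$ with
$$
\beta(0)=1,\qquad\beta'(0)=H_b+H_c,\qquad0\ne H_b\in\mathfrak g_b,\quad0\ne H_c\in\mathfrak g_c .
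$$
The operator $(1-\alpha_b)(1-\alpha_c)$ kills $\beta'(0)$. By (8), both $\partial_b\partial_c\beta$ and $\partial_c\partial_b\beta$ are identically $1$. Thus $\alpha_b$ fixes $\partial_c\beta$ and $\alpha_c$ fixes $\partial_b\beta$, and (2) gives
$$
\partial_b\beta\cdot\partial_c\beta=\partial_{b+c}\beta=\partial_c\beta\cdot\partial_b\beta .
$$
The derivatives at $0$ of these two commuting curves commute. They are the non-zero matrices
$$
(1-\alpha_b)H_c=\sum_{j\ne0}x_jW_{jc},\qquad(1-\alpha_c)H_b=\sum_{l\ne0}y_lW_{lb}.
$$
But $[W_{jc},W_{lb}]$ is a non-zero multiple of $W_{jc+lb}$, and the vectors $jc+lb$ are distinct. So the two matrices do not commute, a contradiction.

Therefore $H\in\mathfrak t_L$ for some $L$. For $a\in L$, the curve $\partial_a\gamma$ has derivative zero at $0$, so by (8) it is identically $1$. Thus $\gamma$ lies in the identity component of the centralizer of the $W_a$ with $a\in L$, which is $T_L$.

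Finally, consider the ratio $f(s)$ of two diagonal entries of $\gamma(s)$, in a basis diagonalizing $\mathcal A_L$. It is a linear function of $R(\gamma(s))$, hence a finite exponential sum, and $f\bar f=1$. If $f$ had more than one frequency, the difference of the largest and the smallest would occur in $f\bar f$. So $f(s)=e^{i\lambda s}$, and $\gamma$ is a one-parameter subgroup. ∎

**4.4. Curves through any gate of the hierarchy.** *A sparse curve with $\gamma(0)=U\in\mathcal C$ has the form $\gamma(s)=U\exp(sH)$, with $H$ in some $\mathfrak t_L$.*

We use induction on the level of $U$, the case of level $0$ being 4.3. Write $\gamma(s)=UD(s)$, and put $H=D'(0)$ and $H^a=\alpha_a(H)$.

The induction hypothesis applies to $\partial_a\gamma$. By (3), it shows that $\partial_aD$ is a one-parameter subgroup, so
$$
\partial_aD(s)=\exp\big(s(H-H^a)\big).
$$
Now (2) becomes
$$
\exp\big(s(H-H^{a+b})\big)=\exp\big(s(H-H^a)\big)\exp\big(s(H^a-H^{a+b})\big),
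$$
and the terms in $s^2$ give $[H-H^a,\,H^a-H^{a+b}]=0$. Since $H$ is traceless, $\sum_bH^{a+b}=0$. Averaging over $b$, we find $[H,H^a]=0$ for all $a$.

Thus all the $H^a$ commute with each other. By Fourier inversion on $V$, their complex span contains $W_b$ for every $b$ in the support of $H$. Hence $H$ lies in some $\mathfrak t_L$.

It also follows that $\partial_a\exp(sH)=\partial_aD(s)$ for all $a$. By (4), the continuous curve $\exp(-sH)D(s)$ takes its values in the finite group $\mathcal P$, so it is identically $1$. ∎

**4.5. Families are cosets.** *Every family has the form $u(t)=u(1)\phi(t)$, where $\phi:\mathbf T^r\to T_L$ is a homomorphism, for some $L$.*

Let $\ell:\mathbf R^r\to\mathfrak g$ be the differential of $u(1)^{-1}u$ at $1$. For $\theta\in\mathbf R^r$, the curve $s\mapsto u(e^{is\theta})$ is sparse by 3.4. By 4.4 it equals $u(1)\exp(s\ell(\theta))$, and $\ell(\theta)$ lies in one of the finitely many $\mathfrak t_L$. A real vector space is not a finite union of proper subspaces, so a single $\mathfrak t_L$ contains the image of $\ell$. ∎

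## 5. The decomposition of the hierarchy

**5.1.** We can now describe $\mathcal C$. Let $U\in\mathcal C$ and let $S$ be a subtorus, possibly trivial, of some $T_L$. We call the pair $(U,S)$ *admissible* if $US[p^\infty]\subset\mathcal C$. In that case we put
$$
S(k):=\{t\in S:\ Ut\in\mathcal C_k\}.
$$

**5.2. The groups $S(k)$.** *Let $(U,S)$ be admissible, with $U\in\mathcal C_{k_0}$. For $k\ge k_0$, the set $S(k)$ is a finite $p$-group. In particular $\mathcal C\cap US=US[p^\infty]$. Moreover,*
$$
S(k+p-1)=\{t\in S:\ t^p\in S(k)\}\qquad\text{for }k\ge k_0+n(p-1).\tag{9}
$$

Identify $S$ with $\mathbf T^r$. By 1.4 and 2.5, the map $t\mapsto Ut$ is a family. So by 4.5, for every word $w$,
$$
\partial_w(Ut)=\partial_wU\cdot\phi_w(t),
$$
where $\phi_w$ is a homomorphism from $S$ to one of the tori $T_L$. If $w$ has length $k_0$, then $\partial_wU=1$. Hence (1) gives
$$
S(k)=\bigcap_{|w|=k_0}\phi_w^{-1}(\mathcal C_{k-k_0}).
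$$
By 1.5 this is a group and it satisfies (9). It is finite because $\mathcal C_k$ is finite.

Let $t\in S(k)$ have order prime to $p$. By 1.5, $\phi_w(t)=1$ for all $w$ of length $k_0$. If $\phi_{aw}(t)=1$ for all $a$, then $\phi_w(t)\in\mathcal P$ by (4), and so $\phi_w(t)=1$. Descending to the empty word, we get $t=1$. ∎

**5.3. The main theorem.** *Let $p=2$ or let $p$ be an odd regular prime, and let $n\ge1$. There are finitely many gates $U_i$ and subtori $S_i\subset T_{L_i}$ such that*
$$
\mathcal C=\bigcup_{i=1}^hU_i\,S_i[p^\infty].\tag{10}
$$

Take the families $u_i$ of 3.3, and write $u_i=U_i\phi_i$ as in 4.5. Let $S_i$ be the image of $\phi_i$. A surjective homomorphism of tori is surjective on points of $p$-power order. So the values of $u_i$ at such points form the set $U_iS_i[p^\infty]$, and 3.3 gives the inclusion of $\mathcal C$ in the union.

Conversely, let $U_i\in\mathcal C_{k_0}$ and let $w$ have length $k_0$. The family $\partial_wu_i$ has value $1$ at $1$, so by 4.5 it is a homomorphism to some $T_L$. It maps points of $p$-power order into $T_L[p^\infty]\subset\mathcal C$. By (1), $U_iS_i[p^\infty]\subset\mathcal C$. ∎

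Thus every gate in $\mathcal C$ is a product $U'DC$, with $C$ a Clifford gate, $D$ a diagonal gate of the hierarchy, and $U'$ in a finite set which is independent of the level. The closure of $\mathcal C$ is $\bigcup U_iS_i$. It has dimension $d-1$, whereas $G$ has dimension $d^2-1$.

**5.4. Computing the decomposition.** *There is an algorithm which, given $p$ and $n$ as in 5.3, finds a list of pairs satisfying (10).*

By 5.2 and the proof of 5.3, a pair with $U\in\mathcal C_{k_0}$ is admissible iff $t\mapsto\partial_w(Ut)$ is a homomorphism to some $T_L$ for each $w$ of length $k_0$. This can be checked on Laurent polynomials over $K$. So we can enumerate the finite lists of admissible pairs which contain the pair $(1,\{1\})$. We apply the following test to each list, writing $Y=\bigcup U_iS_i$.

For each choice of indices $i(a)$, $a\in V$, let $Z\subset\prod_aS_{i(a)}$ be the set of $(t_a)$ for which the system
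$$
\partial_aU=U_{i(a)}t_a\qquad(a\in V)\tag{11}
$$
has a solution $U\in G$. Let $M_a$ be a matrix representing $U_{i(a)}t_aW_a$. By the finite Stone–von Neumann theorem (cf. [dS]), a solution exists iff, for all $a,b$, the product $M_aM_b$ is proportional to $M_{a+b}$ and equal to $\omega^{\langle a,b\rangle}M_bM_a$. Thus $Z$ is defined by Laurent polynomial equations with algebraic coefficients.

The torsion points of such a set lie on finitely many torsion translates of subtori contained in it, and these translates can be computed ([SA], [AS]). We retain those which contain a point of $p$-power order, that is, whose class in the quotient torus has $p$-power order. The list *passes* if every solution of (11) with $(t_a)$ in a retained translate lies in $Y$. This is a first-order statement over the real numbers with algebraic parameters, so it is decidable by Tarski's theorem.

If a list passes, then $\mathcal C_k\subset Y$ follows by induction on $k$, using $\mathcal C\cap U_iS_i=U_iS_i[p^\infty]$. So (10) holds.

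Conversely, suppose that a list satisfies (10). The points of $p$-power order are dense in each retained translate. By (4), the map $U\mapsto(\partial_aU)_a$ is a homeomorphism from $G/\mathcal P$ onto its image. So each solution in question is a limit of gates $U'$ with all $\partial_aU'\in\mathcal C$. These gates lie in $\mathcal C\subset Y$, and $Y$ is closed, so the list passes. The search therefore terminates by 5.3. ∎

## 6. Applications to the levels of the hierarchy

**6.1.** In this section we fix a decomposition (10) and intersect it with the levels $\mathcal C_k$. We write $Y_i=U_iS_i$.

**6.2. The size of $\mathcal C_k$.** *For $0\le c<p-1$ there is a polynomial $P_c\in\mathbf Q[X]$ of degree $d-1$ such that*
$$
|\mathcal C_{c+j(p-1)}|=P_c(p^j)\qquad\text{for all large }j.
$$
*In particular, for $n$ qubits, $|\mathcal C_k|$ is eventually a polynomial in $2^k$ of degree $2^n-1$.*

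We use inclusion and exclusion. Let $I$ be a non-empty set of indices such that $Y_I=\bigcap_{i\in I}Y_i$ meets $\mathcal C$. Fix $i\in I$ and a gate $U_it_0\in Y_I\cap\mathcal C$. Then $Y_I=U_it_0S_I$, where $S_I=\bigcap_{l\in I}S_l$ is a compact abelian Lie group. For large $k$, the group $S_i(k)$ contains $t_0$, and so
$$
|Y_I\cap\mathcal C_k|=|S_I\cap S_i(k)|.
$$
The image of $S_I\cap S_i(k)$ in the finite group of components of $S_I$ is eventually constant. On the identity component, the map $t\mapsto t^p$ is surjective with a kernel of order $p^{\dim S_I}$. So (9) gives
$$
|Y_I\cap\mathcal C_{k+p-1}|=p^{\dim S_I}\,|Y_I\cap\mathcal C_k|\qquad\text{for large }k.\tag{12}
$$
This proves the formula with $\deg P_c\le d-1$. The diagonal gates of 1.5 show that the degree is at least $d-1$. ∎

For example, for one qubit the description in [ZCC] and [dSL1] amounts to the $18$ cosets $CT_L$ with $C\in\mathcal C_2$. Each of the $24$ Clifford gates lies on three of them, and $|\mathcal C_k|=18\cdot2^k-48$ for $k\ge2$.

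**6.3. The generalized semi-Clifford gates.** *The proportion of gates in $\mathcal C_k$ which are not generalized semi-Clifford is $O(p^{-k/(p-1)})$.*

By (12) and 6.2, the cosets with $\dim S_i\le d-2$ contribute at most this proportion. So it suffices to consider an admissible pair $(U,T_L)$.

Choose $a\notin L$. By (3) and 4.5, there is an $L'$ such that
$$
\alpha_a(U)\,(\partial_at)\,\alpha_a(U)^{-1}\in T_{L'}\qquad\forall t\in T_L .
$$
Differentiating at $t=1$ and taking complex spans, we see that conjugation by $\alpha_a(U)$ maps $W_b$ into $\mathcal A_{L'}$ for all $b\in L$ with $\langle a,b\rangle\ne0$. These $b$ form the complement of a hyperplane in $L$, so they generate $L$. Hence $\alpha_a(U)$ conjugates $\mathcal A_L$ into $\mathcal A_{L'}$, and onto it by dimension.

Both algebras are stable under $\alpha_a$, so $U\mathcal A_LU^{-1}=\mathcal A_{L'}$. The same then holds for every gate $Ut$ with $t\in T_L$. ∎

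**6.4. The level and the field of definition.** *For $U\in\mathcal C$, let $m(U)$ be the least $m\geq1$ such that $U$ is defined over $K_m$. Then the level of $U$ is $(p-1)\,m(U)+O(1)$.*

Write $U=U_it$, with $t\in S_i$ of order $p^j$. Choose $m_0\ge2$ such that all the $U_i$ are defined over $K_{m_0}$. For $m\ge m_0$, the gate $U$ is defined over $K_m$ iff $t$ is, and by 1.4 this happens iff $j\le m$. So $|m(U)-j|\le m_0$.

Choose $k_1$ such that (9) holds for all $i$ and all $k\ge k_1$, and let $p^e$ annihilate all the groups $S_i(k_1)$. Then for $l\ge0$,
$$
S_i[p^l]\subset S_i\big(k_1+l(p-1)\big)\subset S_i[p^{l+e}].
$$
So the level of $U$ is $(p-1)j+O(1)$. ∎

## Appendix A: Unitary matrices over the cyclotomic tower

**A.1. Class numbers and units.** We use two classical results.

- If $p=2$ or $p$ is regular, then the class number of $K_m$ is prime to $p$ for all $m$ (Weber and Iwasawa; see [Wa], §10.1).
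- For $p=2$, every totally positive unit of the maximal real subfield $K_m^+$ is a square (Weber; see [Ha]).

**A.2. Recovering the phase.** *Let $N$ be a unitary $d\times d$ matrix with $N^p=\pm1$. If $R(N)$ has entries in $\mathcal O[1/p]$, then so does $N$.*

Choose $m\ge2$ such that $R(N)$ has entries in the Dedekind ring $\Lambda=\mathcal O_m[1/p]$. Ratios of entries of $N$ are ratios of entries of $R(N)$. So $N=cM$ with $c\in\mathbf C^*$ and $M\in GL_d(K_m)$.

Let $\mathfrak a$ and $\mathfrak b$ be the fractional ideals of $\Lambda$ generated by the entries of $M$ and of $M^{-1}$. The product $\mathfrak{ab}$ is generated by the entries of $R(N)$ and contains $1$, so $\mathfrak{ab}=\Lambda$. From $\det M\in\mathfrak a^d$ and $\det M^{-1}\in\mathfrak a^{-d}$ we get $\mathfrak a^d=(\det M)$. As $d$ is a power of $p$, the ideal $\mathfrak a$ is principal by A.1. We may therefore assume that $M\in GL_d(\Lambda)$.

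The equations $c^pM^p=\pm1$ and $c\bar c\,MM^*=1$ show that $c^p$ and $\epsilon:=c\bar c$ are units of $\Lambda$. They also show that $\epsilon\in K_m^+$ is totally positive.

The number $(c/\bar c)^p$ has valuation zero at every finite place, including the one above $p$, and all its conjugates have modulus $1$. By Kronecker's theorem it is a root of unity of $K_m$. Hence $c/\bar c\in\pm\mu_{p^\infty}$, and
$$
c^2=\epsilon\cdot c/\bar c\in K .
$$

If $p$ is odd, then $c^2\in K$ and $c^p\in K$ give $c\in K$.

If $p=2$, let $\zeta$ generate $\mu_{2^m}$. Then $|1-\zeta|^2$ is a totally positive generator of the prime of $K_m^+$ above $2$. So $\epsilon=\eta\,|1-\zeta|^{2j}$, with $j\in\mathbf Z$ and $\eta$ a totally positive unit. Now $\eta$ is a square by A.1, while $|1-\zeta|^2$ and $c/\bar c$ are squares in $K$. So again $c\in K$.

Finally $c\in\mathcal O[1/p]$, because this ring is integrally closed and contains $c^p$. ∎

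## Appendix B: Sparse curves with vanishing derivative

**B.1. An expanding map.** We prove (8). Suppose that $\gamma$ is sparse and not constant, with $\gamma(0)=1$ and $\gamma'(0)=0$. Since $\gamma$ is analytic,
$$
\log\gamma(s)=s^mH+O(s^{m+1}),\qquad m\ge2,\quad0\ne H\in\mathfrak g .
$$
Choose $b$ in the support of $H$. Let $\pi$ be the orthogonal projection onto $\mathfrak g_b$, and put $Y=\pi H\ne0$.

Let $\Psi$ be the composite, in any order, of the $\nabla_a$ with $\langle a,b\rangle\ne0$. For $c\notin\mathbf F_pb$, one of these $a$ is orthogonal to $c$. So by 4.2, the differential of $\Psi$ at $1$ is $\kappa\pi$, where $\kappa\geq2$ is a power of $p$. Since $\mathfrak g_b$ is abelian and stable under all $\alpha_a$, we have $\Psi(\exp X)=\exp(\kappa X)$ for $X\in\mathfrak g_b$.

Choose $\rho,C>0$ such that $\psi=\log\circ\,\Psi\circ\exp$ is defined on the ball $\|X\|\le\rho$ and satisfies there
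$$
\|d\psi_X\|_{\rm op}\le\kappa(1+C\|X\|),\qquad\psi(X)=\kappa X\ \text{ if }X\in\mathfrak g_b .
$$

**B.2. The rescaled limit.** Let $J$ be the interval on which $\|s^mY\|\le\rho/2$. We claim that
$$
\lim_{j\to\infty}\Psi^j\big(\gamma(\kappa^{-j/m}s)\big)=\exp(s^mY)\qquad(s\in J).\tag{13}
$$
Fix $s\in J$. For large $j$, put $X_0=\log\gamma(\kappa^{-j/m}s)$ and, for $1\le l\le j$,
$$
X_l=\psi(X_{l-1}),\qquad Y_l=\kappa^{l-j}s^mY,\qquad\delta_l=\kappa^{j-l}\|X_l-Y_l\| .
$$
We have $X_0=\kappa^{-j}s^mH+o(\kappa^{-j})$ and $X_1=\kappa\pi X_0+O(\|X_0\|^2)$. Hence $\delta_1\to0$ as $j\to\infty$.

If $l<j$ and $\delta_l\le\rho/2$, then $X_l$ and $Y_l$ lie in the ball of radius $\rho\kappa^{l-j}$. So $X_{l+1}$ is defined, and since $\psi(Y_l)=Y_{l+1}$,
$$
\delta_{l+1}\le(1+C\rho\kappa^{l-j})\,\delta_l .
$$
The product of all these factors is at most $e^{C\rho}$. For large $j$, induction on $l$ therefore gives $\delta_l\le e^{C\rho}\delta_1\le\rho/2$ for all $l\le j$. In particular $\delta_j\to0$, which is (13).

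**B.3. The contradiction.** Since $\gamma$ is sparse, the function
$$
f_j(s):=R\big(\Psi^j(\gamma(\kappa^{-j/m}s))\big)
$$
is a sum of at most $d^6$ terms $Ae^{i\lambda s}$ with distinct real $\lambda$. Each coefficient $A$ is the mean value of $e^{-i\lambda s}f_j(s)$ over $\mathbf R$, so $\|A\|\le d$.

Pass to a subsequence along which the number of terms is constant, each coefficient converges, and each frequency either converges or tends to $\pm\infty$. By the Riemann–Lebesgue lemma, $f_j$ then converges weakly in $L^2(J)$ to a finite exponential sum with real frequencies. By (13) and dominated convergence, this sum equals $R(\exp(s^mY))$ on $J$. Both functions are analytic, so they agree on $\mathbf R$.

A finite exponential sum with real frequencies has a bounded derivative. On the other hand, $\operatorname{ad}Y$ has an eigenvalue $i\theta\ne0$, and $R(\exp(s^mY))$ multiplies a corresponding eigenvector by $e^{i\theta s^m}$. As $m\ge2$, this function has an unbounded derivative. This contradiction proves (8). ∎
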